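# Separating Call-by-Need, or Laziness Pays Even on Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call-by-need avoids both the repeated evaluations of call-by-name and the useless evaluations of call-by-value. We prove that this advantage cannot be recovered by reprogramming. We give an on-line problem over a finite alphabet that a λ-term solves in $O(n)$ β-steps by need, while every λ-term takes $\Omega(n\sqrt{\log n}/\log\log n)$ β-steps by value, by name, or by silly, the fourth strategy of Accattoli and Lancelot. These three strategies simulate one another with constant overhead. Thus wise duplication and wise erasure are each worth only a constant factor alone, and an unbounded factor together.

The classical separation of lazy from eager evaluation, due to Pippenger and to Bird, Jones, and de Moor, assumes that data are opaque atoms that programs can only move around. Ours makes no assumption on how programs encode their data.

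## 1. Introduction

Accattoli and Lancelot [AL24] classify the weak strategies of the λ-calculus by two independent choices. Duplication is *wise* if an argument is evaluated before being copied. Erasure is *wise* if an unused argument is dropped unevaluated. They complete the picture with call-by-silly, which makes both choices badly.

| | Wise erasure | Silly erasure |
|---|---|---|
| **Wise duplication** | call-by-need (CbNeed) | call-by-value (CbV) |
| **Silly duplication** | call-by-name (CbN) | call-by-silly (CbS) |

They show that contextual equivalence does not see the duplication policy, and that CbS follows the longest reductions of its calculus. They close by asking whether CbNeed follows the shortest reductions of its own.

**Terms versus Problems.** Those comparisons run one term under different strategies. A programmer who changes strategy, however, also changes the program. Plotkin's continuation-passing translations [Plo75] remove the difference between CbN and CbV in this way, at constant cost. The analogous translation of CbNeed [OLT94] uses a mutable store. This raises a stronger question about the wiseness of CbNeed: does it solve some *problem* faster than every program of the other three corners?

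**Atoms and Bits.** The known answer is conditional. Pippenger [Pip97] gave a problem that takes linear time with mutation and $\Omega(n\log n)$ time in eager pure Lisp. Bird, Jones, and de Moor [BJM97] solved it lazily in linear time. The lower bound has two restrictions. The computation is *on-line*: each answer is due before the next input is read. It is also *symbolic*: the data are atoms that can only be copied.

The second restriction is foreign to the λ-calculus, where data are terms. A program can inspect bits, pack them, tabulate functions of them, or store them under an error-correcting code. A bit then need not sit in any particular cell, and Pippenger's argument no longer applies. We remove this restriction.

**Contribution 1: The Separation.** We define an on-line problem, LateBits, over a fixed finite alphabet. It has cost $O(n)$ in CbNeed. In CbV, CbN, and CbS it has cost $\Omega(n\sqrt{\log n}/\log\log n)$, whatever the program (Theorem 4.2). All four strategies receive the same λ-term as input. To our knowledge, this is the first separation of lazy from eager evaluation without the symbolic assumption.

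**Contribution 2: The Square Has Two Classes.** Standard arguments show that CbV, CbN, and CbS are all equivalent, up to constant factors, to a pointer machine without updates. The separation therefore classifies the four corners: three coincide, and CbNeed is strictly faster. In particular, no translation of CbNeed into another corner has constant overhead (Corollary 8.3).

**Contribution 3: Locating Encoded Bits.** The input of LateBits first describes a graph whose nodes refer to bits that have not arrived yet. Then the bits arrive, interleaved with walks in the graph. Our hard walks visit old bits first and ever more recent ones later. A lazy program follows them directly, because an old suspension can be updated to point to a new bit. Without updates, old cells cannot point to new ones.

The lower bound has two parts.

- If walks read few cells from the time when a batch of bits arrived, then these cells can be labelled with short lists of the bits they serve. This approximate atomicity is proved rather than assumed.
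- In a random graph, the labelled cells are far from anything that the program has prefetched about $\sqrt{\log n}$ levels earlier. So the program repeatedly pays for a search of logarithmic length.

**Related Work.** The closest works are [Pip97, BJM97], and our lazy program uses the idea of [BJM97] of suspending selections from the input list. Optimality of sharing strategies for a *fixed* term is studied by Maranget [Mar91] and Balabonski [Bal13].

Our proof borrows three tools:

- geometrically growing epochs, from Fredman and Saks [FS89];
- cell sampling, from Panigrahy, Talwar, and Wieder [PTW10] and Larsen [Lar12];
- the use of many disjoint decoding sets, from Katz and Trevisan [KT00].

Cell-probe bounds alone, including recent Boolean ones [Ko26], cannot give the separation, since the cell-probe model allows the updates made by a lazy evaluator. Pointer-machine bounds such as [Cha90, Afs21] assume that items are stored atomically.

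## 2. Four Strategies, On-Line

**Terms.** We use the λ-calculus with a printing construct:
$$t,u ::= x \mid \lambda x.t \mid t\,u \mid b;t \qquad (b\in\{0,1\}).$$
In evaluation position, $b;t$ prints $b$ and becomes $t$. Programs cannot observe what has been printed. A *program* is a closed term, and *values* $v$ are abstractions.

**Strategies.** None of the four strategies evaluates under abstractions.

- *CbN* applies $(\lambda x.t)u\to t\{x{\leftarrow}u\}$ in the contexts $E::=\langle\cdot\rangle\mid E\,t$.
- *CbV* applies $(\lambda x.t)v\to t\{x{\leftarrow}v\}$ in the contexts $E::=\langle\cdot\rangle\mid E\,t\mid v\,E$.
- *CbS* proceeds as CbN, and also pushes the argument of each β-step on a stack of pending terms. On reaching a value, it pops a pending term and evaluates it in the same way, until none is left. This is the behaviour of the Silly MAM of [AL24].
- *CbNeed* turns a β-redex into an explicit substitution $t[x{\leftarrow}u]$. It evaluates $u$ when $x$ first reaches evaluation position, and shares the resulting value [AFM+95, ABM14].

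The *cost* of an evaluation is its number of β-steps, called multiplicative steps in [AL24].

**Problems.** A *problem* consists of a set of *legal* words over a finite alphabet, and of an answer bit for each letter of each legal word. The answer to a letter depends only on the prefix ending there. Nothing is required on illegal words.

Letters are encoded by projections $\ulcorner c\urcorner=\lambda z_1\ldots z_h.z_c$. A word $c_1\ldots c_n$ is encoded by the value $\ell_1$, where
$$\ell_p=\lambda f.\,f\,\ulcorner c_p\urcorner\,\ell_{p+1}\quad(1\le p\le n),\qquad \ell_{n+1}=\lambda z.z .$$

**Definition 2.1 (On-line solution).** A program $P$ *solves* a problem under a strategy if, for every legal word, the evaluation of $P\,\ell_1$ terminates, prints the $n$ answers in order, and applies no copy of $\ell_{p+1}$ before printing the $p$-th answer.

Under every strategy, a program may keep suffixes of the input, including the unread one, and may read them again later.

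## 3. Immutable Machines

In this section, we replace three of the strategies by a single machine model.

**Definition 3.1 (Immutable machine).** An *immutable machine* has a finite control and finitely many registers, which hold pointers to cells. A cell contains a tag from a finite set and two pointers, and never changes. In one step, the machine can:

- copy a register, or compare two registers;
- *allocate* a cell, taking its pointers from registers, and put it in a register;
- *probe* the cell in a register, that is, branch on its tag and load its pointers in registers;
- print a bit.

The input is given by cells $\mathit{in}_1,\ldots,\mathit{in}_n$. The cell $\mathit{in}_p$ has tag $c_p$ and both pointers to $\mathit{in}_{p+1}$, and $\mathit{in}_{n+1}$ is a dummy cell. All registers start at $\mathit{in}_1$. The machine *solves* a problem if, on legal words, it prints the answers, halts, and never probes $\mathit{in}_{p+1}$ before the $p$-th print.

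**Stages and Births.** *Stage* $p$ consists of the steps after print $p-1$, up to and including print $p$. It depends only on $c_1\ldots c_p$. An allocated cell is *born* at its allocation, and $\mathit{in}_p$ is born at the start of stage $p$. Every stage contains a print, so the number of cells born in a stage is at most its number of steps.

**Lemma 3.2 (Pointers go backwards).** *A cell born before stage $p$ points only to cells born before stage $p$ or to $\mathit{in}_p$.*

*Proof.* This is clear for input cells. Before stage $p$, the only input cells probed are among $\mathit{in}_1,\ldots,\mathit{in}_{p-1}$. By induction on the steps, the registers, and hence the allocated cells, contain only pointers of the stated kind. ∎

**Proposition 3.3 (Three corners collapse).**

1. *If a program solves a problem under CbV, CbN, or CbS, then an immutable machine solves it in $O(m+n)$ steps, where $m$ is the cost of the program on the given word.*
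2. *If an immutable machine solves a problem, then one program solves it under all four strategies, at a cost linear in the number of machine steps.*

*Proof.* (1) We use the usual environment machines; see [SGM02] for this kind of analysis. Environments and stacks are immutable lists. The code of a closure is a sub-term of the program or of the input encoding, and finitely many tags suffice to name these codes. The closure for $\ell_p$ is a tagged pointer to $\mathit{in}_p$, probed only when $\ell_p$ is applied. Environments have bounded length, so each transition takes $O(1)$ steps. It remains to count the transitions.

For CbV, take the CEK machine. Since evaluation terminates, every application that is entered is eventually contracted. There are $O(1)$ transitions for each application entered and each print.

For CbN and CbS, take Krivine's machine, with an additional stack of pending closures for CbS. When an argument is a variable, push the closure bound to it, so that no stored closure has a variable as its code. Every pushed argument is consumed by a β-step, and every pending closure comes from one. A variable look-up is never followed directly by another. Thus there are $O(m+n)$ transitions.

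(2) Represent a pointer by a value holding either a tag and two pointers, or a suffix of the input. Represent each control state by a function of the registers, in continuation-passing style, with loops by self-application. A machine step becomes $O(1)$ β-steps, all of whose arguments are variables or abstractions. On such a term the four strategies perform the same β-steps and prints, as in [Plo75]. The additional evaluations made by CbS meet only values. ∎

## 4. The Problem

The problem LateBits maintains an acyclic graph and a cursor. Each node has a *slot* and two successors. Slots and nodes are named by binary words, and the empty word names a predefined *sink*. The input is a sequence of the following commands, followed by the letter $\mathsf{end}$.

| Command | Effect |
|---|---|
| $\mathsf{slot}\ w\#$ | Creates a slot named $w$. |
| $\mathsf{node}\ w\#z\#w_0\#w_1\#$ | Creates a node named $w$, with slot $z$ and successors $w_0,w_1$. |
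| $\mathsf{feed}_0,\ \mathsf{feed}_1$ | The $p$-th feed command supplies the bit of the $p$-th slot. |
| $\mathsf{start}$ | Puts the cursor on the most recent node. |
| $\mathsf{left},\ \mathsf{right}$ | Moves the cursor to a successor. |
| $\mathsf{read}$ | Is answered by the bit of the slot under the cursor. |

All letters other than $\mathsf{read}$ are answered by $0$. A word is legal if:

- names are defined once and before use;
- $\mathsf{start}$ occurs only after some node has been created;
- moves and reads occur only when the cursor is on a node other than the sink;
- every slot that is read has already been fed.

**Proposition 4.1 (Upper bounds).** *LateBits is solved at cost $O(n)$ under CbNeed, and at cost $O(n\log n)$ under all four strategies.*

*Proof.* Names are kept in binary tries, where an operation on $w$ costs $O(|w|+1)$. A node is a triple holding its slot and its successors. For the second bound, an immutable machine represents slots by their numbers and keeps the fed bits in another trie. Then apply Proposition 3.3(2).

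For the first bound, define the following, with recursion by self-application:
$$\begin{aligned}
\mathit{cons}&=\lambda b.\lambda r.\lambda f.\,f\,b\,r, \qquad\qquad \mathit{tail}=\lambda r.\,r\,(\lambda b.\lambda r'.r'),\\
\mathit{bits}&=\lambda \ell.\,\ell\,\big(\lambda c.\lambda \ell'.\ \text{if } c=\mathsf{feed}_b \text{ then } \mathit{cons}\ b\ (\mathit{bits}\ \ell') \text{ else } \mathit{bits}\ \ell'\big).
\end{aligned}$$
The $p$-th slot is a shared suspension $r_p$, where $r_1=\mathit{bits}\ \ell_1$ and $r_{p+1}=\mathit{tail}\ r_p$. The main loop holds the next suspension. A $\mathsf{slot}$ command stores it in the trie and continues with its unevaluated tail. A $\mathsf{read}$ command forces the slot under the cursor and prints its head.

Apart from these suspensions, the main loop passes only values and has cost $O(n)$. Each $r_p$ is evaluated at most once. Evaluating it forces $r_{p-1}$ and scans the input from feed command $p-1$ to feed command $p$. These scans are disjoint, so the suspensions cost $O(n)$ in total. Forcing $r_p$ reads nothing beyond feed command $p$. On a legal word, that command precedes the current letter, so the program is on-line. ∎

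**Theorem 4.2 (Separation).** *Let $P$ solve LateBits under CbV, CbN, or CbS. There is $\gamma>0$ such that, for every large enough $n$, the cost of $P$ on some legal word of length $n$ is at least*
$$\gamma\,\frac{n\sqrt{\log n}}{\log\log n}.$$

The next four sections prove the theorem.

## 5. The Hard Words

**Parameters.** Let $k$ be a large integer. All asymptotic notation refers to $k\to\infty$. Set
$$a=\lceil\log_2k\rceil,\quad \kappa=2^a,\quad \rho=\kappa^7,\quad s=\lfloor k/(7a)\rfloor,\quad q=\lfloor\sqrt k\rfloor,\quad \Delta=q+4 .$$
Thus $k\le\kappa<2k$ and $\Delta=o(s)$. There are *levels* $i=0,\ldots,s$, with
$$m_i=4^k/\rho^{\,s-i},\qquad p_i=\kappa^3m_i,\qquad N=p_s .$$
Note that $2^k\le m_i\le4^k$. The *items* of level $i$ are the $m_i$ binary words of length $\log_2m_i$.

Time is divided into *turns* $t=0,\ldots,N-1$. A *period* of level $i$ is an interval of $p_i$ turns starting at a multiple of $p_i$. Each item receives a fresh bit in each period of its level. Lower levels are therefore smaller and are refreshed more often.

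**Wirings and Walks.** A *key* is a binary word of length $2a$, so there are $\kappa^2$ keys. A *wiring* gives a permutation $\pi_{i,e}$ of the items of level $i$, for every $i\ge1$ and every key $e$. Let $g_i(u,e)$ be $\pi_{i,e}(u)$ without its last $7a$ bits. This is an item of level $i-1$.

A *walk* is a tuple $\omega=(v_s,e_s,\ldots,e_1)$, made of an item of level $s$ and $s$ keys. It visits the items $v_{i-1}=g_i(v_i,e_i)$. Random walks are uniformly distributed. Each map $g_i(\cdot,e)$ preserves uniformity, so every $v_i$ is uniform.

**The Graph.** For every level $i$, period $I$ of that level, and item $u$, there is a node $D(i,I,u)$ with its own slot. The other nodes use an arbitrary slot, which is never read there. The nodes are connected as follows.

- The nodes of level $0$ point to the sink.
- For $i\ge1$, the node $D(i,I,u)$ is the root of a complete binary tree of depth $2a$. Its leaf at address $e$ is the node $F_i(I,\pi_{i,e}(u))$, defined next.
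- For $0\le h\le7a$, there is a node $F_i(J,y)$ for every aligned interval $J$ of $p_i/2^h$ turns and every word $y$ of length $\log_2m_i-h$. If $h<7a$, its successors are $F_i(J_0,y^-)$ and $F_i(J_1,y^-)$, where $J_0,J_1$ are the halves of $J$ and $y^-$ is $y$ without its last bit. If $h=7a$, it is the node $D(i-1,J,y)$.
- The node created last is the root of a complete binary tree of depth $2k$, whose leaves are the nodes $D(s,[0,N),u)$.

For each $i$ there are $N/\kappa^3$ nodes $D(i,\cdot,\cdot)$, and for each $(i,h)$ there are $N/\kappa^3$ nodes $F_i$. The graph thus has $O(s(\kappa^2+a)N/\kappa^3)=O(N)$ nodes, and $O(N)$ slots.

**The Words.** A *hard word* first creates the slots, in the order in which they will be fed. It then creates the nodes, successors first. Names have a fixed length $O(k)$. Then come the $N$ turns and the letter $\mathsf{end}$. Turn $t$ has two parts.

1. For each level $i$ with a period $I$ starting at $t$, it feeds the $m_i$ slots of the nodes $D(i,I,\cdot)$.
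2. It spells out a walk. The spelling starts with $\mathsf{start}$, the $2k$ moves of $v_s$, and $\mathsf{read}$. It continues with *segments* $s,\ldots,1$. Segment $i$ consists of the $2a$ moves of $e_i$, then $7a$ moves choosing each time the half that contains $t$, then $\mathsf{read}$.

The $\mathsf{read}$ at level $i$ is answered by the bit of $v_i$ in the period containing $t$, which has been fed. So hard words are legal. A walk has $\Theta(k)$ letters, and all hard words have the same length
$$n_k=\Theta(Nk)=\Theta(4^kk^4).$$
Given the wiring, a *random hard word* has independent uniform fed bits and walks.

## 6. A Wiring That Defeats Prefetching

In this section, we choose the wiring. No machine is involved yet.

Let $1\le i\le s-\Delta$ and $j=i+\Delta$. An *atlas* for level $i$ is a directed graph of out-degree at most two, with at most $\kappa^5m_i$ numbered vertices. Each vertex has a *label*, which is a set of at most $\rho^{q+3}$ items of level $i$. For a set $C$ of vertices, $\mathrm{Near}(C)$ is the union of the labels of the vertices reachable from $C$ by at most $k/4$ edges.

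A *guess* assigns a set $C_u$ of at most $3k^{3/2}$ vertices to each item $u$ of level $j$. Later, the atlas will be the recent part of the heap, and the guess will describe the prefetched pointers.

**Lemma 6.1 (Good wirings exist).** *For large $k$, there is a wiring such that, for all $1\le i\le s-\Delta$, all atlases for level $i$, and all guesses,*
$$\Pr_\omega\big[v_i\in\mathrm{Near}(C_{v_{i+\Delta}})\big]\le 1/5 .$$

*Proof.* Choose all permutations independently and uniformly. Fix $i$, let $j=i+\Delta$, and condition on the permutations of the levels below $j$.

*One atlas and one guess.* Since $\log_2\rho^{q+3}=O(\sqrt k\log k)$, for every $u$ we have
$$|\mathrm{Near}(C_u)|\le 3k^{3/2}\cdot2^{k/4+1}\cdot\rho^{q+3}\le2^{k/2}.$$
For an item $u'$ of level $j-1$, let $f_u(u')$ be the probability that $v_i\in\mathrm{Near}(C_u)$ given $v_{j-1}=u'$. The mean of $f_u$ is $|\mathrm{Near}(C_u)|/m_i\le2^{-k/2}$. By Markov's inequality, $f_u(u')>2^{-k/4}$ for at most a fraction $2^{-k/4}$ of the items $u'$.

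Call a pair $(u,e)$ *risky* if $f_u(g_j(u,e))>2^{-k/4}$. If at most a tenth of the $\kappa^2m_j$ pairs are risky, the probability in the statement is at most $1/10+2^{-k/4}\le1/5$.

Fix a key $e$ and $h$ distinct items $u$. For $(u,e)$ to be risky, $\pi_{j,e}(u)$ must lie in a prescribed set of size at most $2^{-k/4}m_j$. We have $m(m-1)\cdots(m-h+1)\ge(m!)^{h/m}\ge(m/3)^h$ for $h\le m$. Hence all $h$ pairs are risky with probability at most $(3\cdot2^{-k/4})^h$. Different keys have independent permutations. Summing over the possible sets of risky pairs, more than a tenth are risky with probability at most
$$2^{\kappa^2m_j}\,(3\cdot2^{-k/4})^{\kappa^2m_j/10}=2^{-\Omega(k^3m_j)} .$$

*All atlases and guesses.* Vertices and items have $O(k)$-bit names. An atlas is thus described by $O(\kappa^6\rho^{q+3}m_i)$ bits, which is $O(m_j)$ because $m_j=\rho^{q+4}m_i$. A guess is described by $O(k^{5/2}m_j)$ bits. The union bound over atlases, guesses, and the at most $k$ levels leaves a failure probability below $1$. ∎

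From now on, the wiring is the one given by the lemma.

## 7. Locating the Bits

Fix an immutable machine solving LateBits, and set
$$T=s\sqrt k/100=\Theta(k^{3/2}/\log k).$$
In this section and the next, we assume the following and derive a contradiction for large $k$.

> **(H)** On every hard word, the machine makes at most $NT$ steps before the stage of the last letter.

Identify input cells by their positions, and allocated cells by their order of allocation. By (H), these addresses have $O(k)$ bits.

**Histories and Epochs.** Draw a random hard word and a uniform turn $t$. The *history* consists of $t$ and of the letters preceding the walk $\omega$ of turn $t$. The walk is independent of the history.

The *window* $W_i$ is the set of cells born from the start of turn $\max(0,t-p_i+1)$ until the start of $\omega$. Windows increase with $i$, so the *epochs* $W_i\setminus W_{i-1}$, for $1\le i\le s$, are disjoint.

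A history is *$i$-regular* if $|W_i|\le\kappa^5m_i$ and $|W_{i-1}|\le\kappa^5m_{i-1}$. Each turn contributes to $W_i$ for at most $p_i$ values of $t$. By (H), $\mathbb E|W_i|\le p_iT=\kappa^3m_iT$, and similarly for $i-1$. Markov's inequality gives
$$\Pr[\text{the history is not $i$-regular}]\le 2T/\kappa^2=o(1). \tag{1}$$

**Labels.** Fix a history and a level $i\ge1$, and write $m=m_i$. Let $S_i(\omega)$ be the set of cells of $W_i\setminus W_{i-1}$ probed from the start of $\omega$ until its $\mathsf{read}$ at level $i$ is answered. A walk is *light* if $|S_i(\omega)|\le q$.

A cell $c$ of the epoch is *popular* if
$$\Pr_\omega[\omega\text{ is light and }c\in S_i(\omega)]\ge\rho q/m .$$
These probabilities sum to at most $q$, so there are at most $m/\rho$ popular cells.

The *label* of a non-popular cell $c$ of the epoch is the set of items $v$ such that
$$\Pr_\omega[\omega\text{ is light},\ c\in S_i(\omega),\ v_i=v]\ge \frac1{\rho^{q+1}m}.$$
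It has at most $\rho q\cdot\rho^{q+1}\le\rho^{q+3}$ elements. All other cells of $W_i$ have an empty label. For an $i$-regular history, the cells of $W_i$, the pointers among them, and these labels form an atlas for level $i$.

A walk is *stray* if it is light and no cell of $S_i(\omega)$ has $v_i$ in its label. The next lemma replaces the symbolic assumption.

**Lemma 7.1 (Few walks are stray).** *Uniformly in $i$, the probability that the history is $i$-regular and satisfies $\Pr_\omega[\omega\text{ is stray}]>1/5$ is $o(1)$.*

*Proof.* Call such a history *bad*. Let $X\in\{0,1\}^m$ be the bits of level $i$ in the period containing $t$. Fix $t$ and all the random choices of the history other than $X$. That period starts no earlier than the window $W_i$, so the cells born before $W_i$ do not depend on $X$. We show that few values of $X$ give a bad history, by compressing them.

*Disjoint decoding sets.* Consider a bad history. Call an item $v$ *spread* if
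$$\Pr_\omega[\omega\text{ is stray and }v_i=v]\ge \frac{1}{10m}.$$
The other items contribute at most $1/10$ to the probability of being stray, and each spread item contributes at most $1/m$. So at least $m/10$ items are spread.

For a spread $v$, we greedily choose $3\rho^q$ stray walks with $v_i=v$ whose sets $S_i$ share no non-popular cell. Repetitions are allowed for a walk whose set $S_i$ has no non-popular cell.

To see that this is possible, note that a chosen walk has at most $q$ non-popular cells in $S_i$, none with $v$ in its label. It therefore excludes stray walks to $v$ of total probability at most $q/(\rho^{q+1}m)$. All the choices together exclude at most $3q/(\rho m)<1/(10m)$, so a further choice is always available.

*Sampling.* Sample each cell of the epoch independently with probability $1/\rho$. Say that $v$ is *resolved* if, for some walk with $v_i=v$, every cell of $S_i(\omega)$ is popular or sampled. The walks chosen for a spread item succeed independently, each with probability at least $\rho^{-q}$. So a spread item is unresolved with probability at most $(1-\rho^{-q})^{3\rho^q}<1/20$.

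By Markov's inequality, half of the spread items are resolved with probability at least $9/10$. Also, the sample has at most $2\kappa^5m/\rho$ cells with probability at least $1/2$. Fix a sample with both properties.

*Compression.* Form a message containing:

- the control state, the registers, and the number of allocated cells at the start of the walk;
- the addresses and contents of the cells of $W_{i-1}$, of the popular cells, and of the sampled cells.

It lists at most $4\kappa^5m/\rho$ cells, so it has $O(\kappa^6m/\rho)=O(m/\kappa)$ bits.

From the message and the fixed choices, one can simulate the machine on every walk. The simulation gives up when it must probe a cell that was not born before $W_i$, is not listed, and was not born during the walk. If it reaches the answer at level $i$, it has followed the actual run, and it obtains the bit of $X$ at $v_i$. This happens for every resolved item.

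The message thus determines at least $m/20$ positions of $X$ together with their bits. Each message accounts for at most $2^{m-m/20}$ values of $X$. The fraction of values giving a bad history is at most $2^{O(m/\kappa)-m/20}=o(1)$. ∎

## 8. The Lower Bound

Let $1\le i\le s-\Delta$. A walk is *$i$-fast*, after a given history, if:

- it is light for level $i$;
- the machine spends at most $k^{3/2}$ steps on it;
- the machine spends at most $k/4$ steps in total on its segments $i+\Delta,\ldots,i+1$.

The next lemma is where we use that old cells cannot be updated.

**Lemma 8.1 (Fast walks are mostly stray).** *For every $i$-regular history,*
$$\Pr_\omega[\omega\text{ is $i$-fast and not stray}]\le1/5 .$$

*Proof.* Let $j=i+\Delta$, and let $\alpha$ be the part of the walk before segment $j$. It determines $v_j$. Since the machine is on-line, it also determines the run up to segment $j$.

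Say that a cell has been *held* once it has been in a register at some moment since the start of the walk. Let $C(\alpha)$ consist of the first input cell of $W_i$ and of the cells of $W_i$ held by the end of $\alpha$. If the machine spends more than $k^{3/2}$ steps on $\alpha$, let $C(\alpha)$ be empty instead. A step loads at most two pointers, so $|C(\alpha)|\le3k^{3/2}$ for large $k$.

Let $\omega$ be $i$-fast. We claim that, $h$ steps after $\alpha$, every held cell of $W_i$ is reachable from $C(\alpha)$ by at most $h$ pointers *inside* $W_i$. The proof is by induction on $h$. A cell $c\in W_i$ is first held when a cell $c'$ pointing to it is probed. Cases:

- *$c'$ is in $W_i$.* Then $c'$ was already held, and the induction hypothesis applies.
- *$c'$ was born before $W_i$.* By Lemma 3.2, $c$ is the first input cell of $W_i$, which is in $C(\alpha)$.
- *$c'$ was born during the walk.* An input cell of the walk does not point into $W_i$. So $c'$ was allocated during the walk, and $c$ was in a register at that time. This case cannot produce a newly held cell.

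The answer at level $i$ ends segment $i+1$. Hence all cells of $S_i(\omega)$ are within $k/4$ edges of $C(\alpha)$ in the atlas of the history. If $\omega$ is not stray, one of them has $v_i$ in its label, that is, $v_i\in\mathrm{Near}(C(\alpha))$.

For each item $u$ of level $j$, choose a prefix $\alpha_u$ leading to $u$ that maximizes the conditional probability of $v_i\in\mathrm{Near}(C(\alpha))$. Set $C_u=C(\alpha_u)$. This is a guess. Given $\alpha$, the distribution of $v_i$ depends only on $v_j$. Therefore
$$\Pr_\omega[v_i\in\mathrm{Near}(C(\alpha))]\le\Pr_\omega[v_i\in\mathrm{Near}(C_{v_j})]\le1/5$$
by Lemma 6.1. ∎

**Proposition 8.2 (Machines are slow).** *For every immutable machine solving LateBits, (H) fails for all large enough $k$.*

*Proof.* Assume (H). Draw a history and a walk as in Section 7, and draw $i$ uniformly from $\{1,\ldots,s-\Delta\}$. This set has at least $s/2$ elements. The expected number of steps spent on the walk is at most $T$. We bound the probability of each way of not being $i$-fast by Markov's inequality.

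- The epochs are disjoint, so $\mathbb E|S_i(\omega)|\le2T/s=\sqrt k/50$. The walk is not light with probability at most $1/50$.
- The walk takes more than $k^{3/2}$ steps with probability at most $T/k^{3/2}=o(1)$.
- Each segment is among $i+\Delta,\ldots,i+1$ for at most $\Delta$ values of $i$. These segments thus take at most $2\Delta T/s=(1+o(1))k/50$ steps in expectation. They take more than $k/4$ steps with probability at most $4/50+o(1)$.

Together with (1), this shows that the history is $i$-regular and the walk is $i$-fast with probability at least $9/10-o(1)$.

On the other hand, by Lemma 7.1, the history is $i$-regular and the walk is stray with probability at most $1/5+o(1)$. By Lemma 8.1, the history is $i$-regular and the walk is $i$-fast and not stray with probability at most $1/5$. So the same event has probability at most $2/5+o(1)$, a contradiction. ∎

*Proof of Theorem 4.2.* Let $M$ be the machine obtained from $P$ by Proposition 3.3(1). Given a large $n$, take the largest $k$ with $n_k\le n$. Since $n_{k+1}=O(n_k)$, we have $n=\Theta(Nk)$ and $k=\Theta(\log n)$.

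By Proposition 8.2, on some hard word $M$ makes more than
$$NT=\Theta\big(n\sqrt{\log n}/\log\log n\big)$$
steps before the stage of the last letter. Pad this word to length $n$ by inserting $\mathsf{start}$ letters just before $\mathsf{end}$. The word remains legal, and the earlier stages are unchanged. The number of steps of $M$ is $O(m+n)$, where $m$ is the cost of $P$. The bound on $m$ follows. ∎

**Corollary 8.3 (The square has two classes).**

1. *For every $f(n)\ge n$, the strategies CbV, CbN, and CbS solve the same problems at cost $O(f(n))$, and CbNeed solves all of them at that cost.*
2. *CbNeed solves a problem at linear cost that none of the other three does.*
3. *Consider any translation of CbNeed programs into CbV, CbN, or CbS that preserves on-line solutions. On some program of linear cost, it multiplies the worst-case cost by $\Omega(\sqrt{\log n}/\log\log n)$.*

*Proof.* Point 1 is Proposition 3.3. Points 2 and 3 follow from Proposition 4.1 and Theorem 4.2. ∎

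The lower bound holds for every language that immutable machines simulate with constant overhead. This includes eager pure Lisp with pointer equality. It also includes CbV with first-class continuations, since the stack of the CEK machine is an immutable list.

## 9. Conclusions

When programs may be rewritten, silly duplication and silly erasure cost nothing asymptotically relative to CbV and CbN. The two wise policies together yield a strictly faster model of computation, already on finite alphabets. In this sense, the update of suspensions found in implementations of CbNeed cannot be compiled away at constant cost.

Three questions remain open. First, the gap for LateBits lies between $\sqrt{\log n}/\log\log n$ and $\log n$. The square root comes from the size of the labels in Section 7, which forces us to let $\Delta$ levels pass before charging a new search. Second, our lazy program keeps suspensions over the unread input. The other strategies have the same access, but we do not know whether a separation on finite alphabets survives when letters are handed over one at a time. Third, we have kept the on-line restriction. An off-line lower bound on a finite alphabet would also be a superlinear lower bound for multitape Turing machines, and our method does not give one.
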